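# Sharp Optical Spin Relations for Semiconductors and Magnetic Metals

Claude

*Autonomous unpublished manuscript*

The electron spin polarization in a light emitting diode is usually inferred from selection rules for an assumed hole state. Here, we solve the inverse problem for arbitrary, unknown hole states. For unpolarized holes, two closed-form inequalities give exactly the set of spin polarization vectors compatible with the emitted light. Their only material input is the split-off share of the oscillator strength. When the magnetization of the contact can be set along three axes, a cubic equation gives exactly the compatible polarizations of the injected current, with no material input and no transport calculation. It also shows when the light alone distinguishes majority from minority injection. For the Faraday geometry we include polarized holes and obtain a necessary and sufficient condition for the usual sign assignment to be guaranteed.

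A note by Jonker, Hanbicki, Pierce, and Stiles [1] fixed the signs that connect the helicity of electroluminescence to the magnetization of a ferromagnetic contact. For heavy holes and surface emission in the Faraday geometry, its central relation is

$$P_{circ}=-P_s , \tag{1}$$

where $P_s$ is the electron spin polarization along the surface normal. Applied to an Fe/AlGaAs/GaAs diode [2], it identifies the injected carriers as majority electrons. Real hole states, however, are mixtures of heavy, light, and split-off components. Mixing changes the coefficient in Eq. (1) and can reverse its sign.

Corrections to Eq. (1) have generally been obtained by first specifying the hole states. This is the approach of the classical theory of optical orientation [3], of multiband calculations for dots [4] and wells [5], and of a recent analytic treatment of uniaxial strain [6]. The outcome can depend strongly on the assumed structure: the edge-emission conversion efficiencies of Pryor and Flatté range from zero to about 20% with dot shape [4]. Closest in purpose to the present work are studies that fit the mixing parameters of a model hole state to the measured polarization [7]. The aim of this communication is to eliminate the hole states altogether. The main results are Eqs. (8) and (9), Eqs. (16)–(18), and Eq. (23). Each is necessary and sufficient, so it cannot be tightened using the same information. To our knowledge they are new.

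Two electron polarizations enter. The vector $\mathbf P$ describes the recombining electrons, whose spin density matrix is $(1+\mathbf P\cdot\boldsymbol\sigma)/2$. The scalar $P_j$ describes the injected current and is positive for majority electrons. As in Ref. 1, $+z$ is the surface normal and angular momenta are in units of $\hbar$. We treat first the light, then the semiconductor, and then the ferromagnet.

The light is described by the coherence matrix of the transition dipole $\mathbf d\,e^{-i\omega t}$,

$$C_{ab}=\frac{\langle d_a d_b^*\rangle}{\langle|\mathbf d|^2\rangle},\qquad C=R+\tfrac12\,\mathbf J\cdot\boldsymbol\ell,\qquad (\ell_k)_{ab}=-i\epsilon_{kab}. \tag{2}$$

This decomposition is discussed by Dennis [8]. The real symmetric matrix $R$ has unit trace and describes the linear polarization. The real vector $\mathbf J$ is the mean angular momentum of the dipole radiation. For propagation along a unit vector $\mathbf e$,

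$$P_{circ}(\mathbf e)=\frac{I(\sigma^+)-I(\sigma^-)}{I(\sigma^+)+I(\sigma^-)}=\frac{\mathbf e\cdot\mathbf J}{1-\mathbf e\cdot R\,\mathbf e}. \tag{3}$$

Both $R$ and $\mathbf J$ are observable. The Stokes parameters along $\mathbf e$ give $\mathbf e\cdot\mathbf J$ and the quadratic form $R$ on the plane normal to $\mathbf e$. Three non-coplanar directions with a common intensity calibration therefore determine $C$, since a quadratic form that vanishes on three distinct planes is zero. When $\det R>0$ we will use the identity

$$R^{-1/2}(\mathbf w\cdot\boldsymbol\ell)R^{-1/2}=\frac{(R^{1/2}\mathbf w)\cdot\boldsymbol\ell}{\sqrt{\det R}}, \tag{4}$$

which is immediate in the principal axes of $R$.

In the semiconductor, we make three assumptions.

1. The emission is an incoherent sum of electric dipole transitions, or channels, in each of which the electron starts in a two-state spin space.
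2. The electron spin state is the same in all channels. In particular, it is uncorrelated with the hole.
3. The holes are unpolarized, meaning that each channel has the same weight as its time reverse.

No spatial symmetry or band model is assumed. The second and third assumptions are relaxed below, but spin correlations produced by electron-hole exchange are excluded throughout.

In any one channel the dipole is linear in the electron spinor $\chi$, so $d_a=\psi_a^\dagger\chi$ for three spinors $\psi_x,\psi_y,\psi_z$. Together these form a six-component vector $\psi$. The dipole operator is even under time reversal $\Theta$. Up to a phase, the reversed channel therefore has $(\Theta\psi)_{a\uparrow}=-\psi_{a\downarrow}^*$ and $(\Theta\psi)_{a\downarrow}=\psi_{a\uparrow}^*$, as is familiar for transitions between Kramers pairs [9].

Let $W$ be the weighted sum of $\psi\psi^\dagger$ over channels, normalized to unit trace. It is positive semidefinite ($W\ge0$) and commutes with $\Theta$. Real symmetric orbital matrices are even under $\Theta$, while $\boldsymbol\ell$ and $\boldsymbol\sigma$ are odd. Hence

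$$W=\tfrac12\,R\otimes1+\tfrac14\sum_{kl}K_{kl}\,\ell_k\otimes\sigma_l \tag{5}$$

with $R$ real symmetric and $K$ real. If $W_{ba}$ denotes a $2\times2$ spin block, then $C_{ab}=\mathrm{Tr}[(1+\mathbf P\cdot\boldsymbol\sigma)W_{ba}]$. It follows that $R$ is the matrix of Eq. (2), and that

$$\mathbf J=-K\mathbf P. \tag{6}$$

Conversely, every $W\ge0$ of the form (5) describes a possible emitter. Its eigenvectors come in Kramers pairs, which can be taken as $p$-like valence states recombining with an $s$-like electron.

The projector onto total angular momentum $1/2$ is $(1-\boldsymbol\ell\cdot\boldsymbol\sigma)/3$, whose blocks are $\sigma_a\sigma_b/3$. Its weight $\eta$ in $W$ satisfies

$$3\eta=\Big\langle\Big|\sum_a\sigma_a\psi_a\Big|^2\Big\rangle=1-\mathrm{Tr}\,K. \tag{7}$$

For an $s$-like conduction band, the components of $\psi$ are proportional to the overlaps of the electron envelope with the six valence envelopes. Then $\eta$ is the split-off share of the oscillator strength, and it vanishes for any mixture of heavy and light holes. For other conduction states, Eq. (7) defines $\eta$ in the chosen spin basis.

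Our first result is the following. *Let $0<|\mathbf P|\le1$. There is an emitter with split-off share $\eta$ that converts $\mathbf P$ into the light $(R,\mathbf J)$ if and only if*

$$\big|\mathbf J+(1-3\eta)\mathbf P-2R\mathbf P\big|^2\le12\,\eta\;\mathbf P\cdot R\mathbf P \tag{8}$$

*and*

$$|\mathbf P|\,R+\tfrac12\,\mathbf J\cdot\boldsymbol\ell\ \ge\ 0. \tag{9}$$

The eigenvalues of $\mathbf w\cdot\boldsymbol\ell$ are $0$ and $\pm|\mathbf w|$. For $\det R>0$, Eq. (4) thus turns Eq. (9) into $\mathbf J\cdot R\mathbf J\le4|\mathbf P|^2\det R$. At $|\mathbf P|=1$ this is Dennis's inequality for a general coherence matrix [8].

To prove the result, rotate space and spin together so that $\mathbf P$ lies along $z$, and put $\mathbf L=\mathbf J/|\mathbf P|$. Ordered by spin, Eq. (5) reads

$$W=\frac12\begin{pmatrix}H&Q\\Q^\dagger&H^*\end{pmatrix},\qquad H=R-\tfrac12\mathbf L\cdot\boldsymbol\ell,\qquad Q=\tfrac12\sum_k(K_{kx}-iK_{ky})\ell_k . \tag{10}$$

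The data fix $H$ and leave $Q$ an arbitrary complex antisymmetric matrix. A Hermitian block matrix with diagonal blocks $H_1,H_2$ is positive semidefinite exactly when both blocks are, and its off-diagonal block is $H_1^{1/2}\Gamma H_2^{1/2}$ with operator norm $\|\Gamma\|\le1$ [10]. Thus $W\ge0$ is equivalent to Eq. (9) together with

$$Q=H^{1/2}\,\Gamma\,(H^{1/2})^T,\qquad\|\Gamma\|\le1 .$$

Since $Q^T=-Q$, replacing $\Gamma$ by $(\Gamma-\Gamma^T)/2$ preserves $Q$ and does not increase the norm. We may therefore let $\Gamma$ run over all antisymmetric matrices of norm at most one.

It remains to find which values of $\eta$ occur. With $u=(0,0,1)^T$ and $v=(1,-i,0)^T$, the two components of $\sum_a\sigma_a\psi_a$ are $u^\dagger\psi_\uparrow+v^T\psi_\downarrow$ and $v^\dagger\psi_\uparrow-u^T\psi_\downarrow$. Define $\alpha=H^{1/2}u$, $\beta=H^{1/2}v$, $A=|\alpha|^2$, $B=|\beta|^2$, and $D=\alpha^\dagger\beta$. Equation (7) and the antisymmetry of $Q$ give

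$$3\eta=A+B+2\,\mathrm{Re}\,(\alpha^\dagger\Gamma\beta^*). \tag{11}$$

Choose orthonormal vectors $f,g$ with $\alpha=\sqrt A\,f$ and $\beta=cf+\gamma g$, where $\gamma\ge0$. Then $A\gamma^2=AB-|D|^2$. Antisymmetry gives $f^\dagger\Gamma f^*=0$, so

$$\alpha^\dagger\Gamma\beta^*=\sqrt{AB-|D|^2}\;f^\dagger\Gamma g^* .$$

The last factor has modulus at most one. It takes any value $\tau\in[-1,1]$ for the admissible choice $\Gamma=\tau(fg^T-gf^T)$. The attainable values of $\eta$ are therefore exactly those with $(3\eta-A-B)^2\le4(AB-|D|^2)$, which rearranges to

$$(B-A-3\eta)^2+4|D|^2\le12\,\eta A. \tag{12}$$

Finally, $H_{ab}=R_{ab}+\frac i2\epsilon_{abk}L_k$ gives

$$A=R_{zz},\qquad B=1-R_{zz}+L_z,\qquad 2D=(2R_{xz}-L_x)+i(L_y-2R_{yz}). \tag{13}$$

The left side of Eq. (12) is thus $|\mathbf L+(1-3\eta)\hat{\mathbf z}-2R\hat{\mathbf z}|^2$. Multiplying by $|\mathbf P|^2$ yields Eq. (8), which completes the proof of both directions.

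For $\eta=0$, Eq. (8) collapses to

$$\mathbf J=(2R-1)\,\mathbf P . \tag{14}$$

The linear polarization then calibrates the circular polarization, and the whole vector $\mathbf P$ is determined unless $R$ has an eigenvalue $1/2$. This limit is a compact form of the known selection rules for $j=3/2$ holes, with the hole quadrupole moment [11] expressed through $R$. For holes aligned with an axis $\mathbf n$, one has $R=(1-\mathbf{nn}^T)/2$ (heavy) or $R=1/6+\mathbf{nn}^T/2$ (light). Equations (3) and (14) then reproduce the angular factors in Eq. (30) of Ref. 6. The new content of Eq. (8) is the exact range of departures from this limit, which is generically of order $\sqrt\eta$ rather than $\eta$. If only an upper bound on $\eta$ is known, the compatible spins are the union of the sets for the allowed values.

In the ferromagnet, majority spins point opposite to the magnetization direction $\mathbf m$ [1]. The electrons therefore enter the semiconductor with polarization $-P_j\mathbf m$. We allow the spin to undergo an arbitrary rotation $U$ along each history leading from the contact to recombination. The rotation may be correlated with the place and orbital state in which the electron recombines. This covers precession and spin relaxation by random fields, including anisotropic and inhomogeneous relaxation.

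We require that the probabilities of the histories be independent of spin, and that the third assumption hold for each history. We also require that turning $\mathbf m$ change nothing except the direction of the injected spin. This excludes, for example, an appreciable tunneling anisotropy or an applied field that turns with $\mathbf m$.

A rotation replaces $\psi_a$ by $U^\dagger\psi_a$, and this operation commutes with $\Theta$. The average over histories is again a positive semidefinite matrix of the form (5), with the same $R$ and some matrix $K_{\rm eff}$. Hence

$$\mathbf J=G\,\mathbf m,\qquad G=P_jK_{\rm eff}, \tag{15}$$

and three non-coplanar magnetization directions determine $G$.

Our second result needs no knowledge of $\eta$. *Suppose that $\det R>0$ and $G\neq0$. The equation*

$$4(\det R)\,x^3-\mathrm{Tr}(G^TRG)\,x-\det G=0 \tag{16}$$

*has three real roots, of which the largest, $x_+$, is positive and the smallest, $x_-$, is negative. The current polarizations compatible with the light are exactly those with*

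$$x_+\le P_j\le1\qquad\text{or}\qquad-1\le P_j\le x_- . \tag{17}$$

To prove this, observe that a nonzero $P_j\in[-1,1]$ is compatible exactly when Eq. (5) with $K=G/P_j$ is positive semidefinite. Necessity was just shown. For sufficiency, take the corresponding emitter and no rotations. By Eq. (4), the condition is

$$1+\frac1{P_j}\sum_{kl}N_{kl}\,\ell_k\otimes\sigma_l\ge0,\qquad N=\frac{R^{1/2}G}{2\sqrt{\det R}} .$$

Separate proper rotations of $\boldsymbol\ell$ and $\boldsymbol\sigma$ are unitary transformations. They bring $N$ to diagonal form, with real entries $n_1,n_2,n_3$ that may be negative. For $a\ne b$, the $(a,b)$ block of the sum is then $-i\epsilon_{abk}n_k\sigma_k=-n_k\sigma_a\sigma_b$, where $k$ is the remaining index. Conjugation by the unitary matrix $\mathrm{diag}(\sigma_x,\sigma_y,\sigma_z)$ removes the Pauli matrices and leaves two copies of

$$1-T/P_j\ge0,\qquad T=\begin{pmatrix}0&n_3&n_2\\n_3&0&n_1\\n_2&n_1&0\end{pmatrix}.$$

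The matrix $T$ is real, symmetric, traceless, and nonzero, so its extreme eigenvalues have opposite signs. Its characteristic polynomial is $x^3-\mathrm{Tr}(N^TN)\,x-2\det N$. Multiplication by $4\det R$ gives Eq. (16), and the inequality $1-T/P_j\ge0$ gives Eq. (17).

The light fixes the sign of $P_j$ when one of the two intervals in Eq. (17) is empty. Let $F(x)$ be the left side of Eq. (16). If $F(-1)>0$, then $x_-<-1$. Conversely, if $x_-<-1$, physical data must have $x_+\le1$. The roots sum to zero, so the middle root is then positive and $F(-1)>0$. In the same way, $x_+>1$ is equivalent to $F(1)<0$. *The sign is therefore determined if and only if*

$$\mathrm{Tr}(G^TRG)+|\det G|>4\det R, \tag{18}$$

*and in that case majority injection corresponds to $\det G<0$.*

Because the roots sum to zero, neither extreme root exceeds twice the other in magnitude. Equation (18) can thus hold only for $|P_j|>1/2$. Table I shows that this threshold is optimal. The reason a sign can be detected at all is that $K\to-K$ is time reversal of the spin alone, which need not preserve positivity. The same fact underlies the Peres entanglement criterion [12]. The role of $\det G$ is analogous to that of the product $g_xg_yg_z$ for a Kramers doublet [13].

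| Hole states | Diagonal of $R$ | Diagonal of $K$ | $\eta$ | $P_{circ}/P_s$ along $z$ | Roots of Eq. (16) divided by $P_j$ |
|---|---|---|---|---|---|
| Heavy | 1/2, 1/2, 0 | 0, 0, 1 | 0 | −1 | none ($\det R=0$) |
| Light | 1/6, 1/6, 2/3 | 2/3, 2/3, −1/3 | 0 | +1 | 1, 1, −2 |
| Bulk $j=3/2$ | 1/3, 1/3, 1/3 | 1/3, 1/3, 1/3 | 0 | −1/2 | 1, −1/2, −1/2 |
| Split-off | 1/3, 1/3, 1/3 | −2/3, −2/3, −2/3 | 1 | +1 | 1, 1, −2 |

Table I. The textbook emitters as special cases. Each satisfies Eq. (8) with equality. The last column assumes that no spin is lost in transport.

More can be said when only one Kramers pair of channels contributes, as for the ground state of a single dot, provided $\det R>0$. Then $W$ has rank two. Applying the preceding reduction with $G=K$ and $P_j=1$ shows that $1-T$ has rank one, so $T$ has eigenvalues $1,1,-2$. Hence $\sum n_k^2=3$ and $n_1n_2n_3=-1$. The arithmetic and geometric means of the $n_k^2$ coincide, so each equals one and $-N$ is a proper rotation. Consequently

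$$|\mathbf P|^2=\frac{\mathbf J\cdot R\mathbf J}{4\det R},\qquad\det K=-8\det R, \tag{19}$$

whatever the composition of the electron and hole states. If $\bar O$ is the mean rotation matrix in transport, then $\det G=-8P_j^3\det R\,\det\bar O$. Whenever $\det\bar O>0$, negative $\det G$ identifies majority injection into such an emitter, however small $P_j$ is.

We now return to the Faraday geometry of Refs. 1 and 2, with $\mathbf P=P_s\hat{\mathbf z}$. Let $r=R_{zz}<1$ be the fraction of the dipole strength polarized along the normal. Equations (3) and (6) give $P_{circ}=-\kappa P_s$, with $\kappa=K_{zz}/(1-r)$. Equation (9) implies $|\kappa|\le1$, and the $z$ component of the vector in Eq. (8) gives

$$\frac{(\sqrt r-\sqrt{3\eta})^2}{1-r}\ \le\ 1-\kappa\ \le\ \frac{(\sqrt r+\sqrt{3\eta})^2}{1-r}. \tag{20}$$

Equation (1) is the case $r=\eta=0$. As an illustration, $r=0.04$ gives $\kappa=0.958$ when $\eta=0$. A split-off share of only $1/300$ widens this to $0.906\le\kappa\le0.990$.

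The field that saturates an Fe contact also polarizes the holes, so we now drop the third assumption. Let $\bar W=(W+\Theta W\Theta^{-1})/2$, and suppose that for some $0\le p<1$

$$(1-p)\bar W\le W\le(1+p)\bar W. \tag{21}$$

If the field only repopulates Kramers partners, $p$ can be taken as the largest population polarization of any pair. The quantities $r$, $\eta$, and $\kappa$ now refer to $\bar W$ and still obey Eq. (20). The value of $r$ is the one observed with unpolarized electrons.

Each intensity $I(\sigma^\pm)$ is the trace of $W$ against a positive semidefinite matrix. It therefore lies between $1-p$ and $1+p$ times its value for $\bar W$. Since $\operatorname{artanh}P_{circ}=\frac12\ln[I(\sigma^+)/I(\sigma^-)]$, we obtain, for $|P_{circ}|<1$,

$$\big|\operatorname{artanh}P_{circ}+\operatorname{artanh}(\kappa P_s)\big|\le\operatorname{artanh}p . \tag{22}$$

Every combination allowed by $|\kappa|\le1$ and Eqs. (20) and (22) occurs. To see this, put $t=(1-\kappa)(1-r)/2$ and take the two unnormalized valence states

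$$\sqrt{1-r-t}\;\frac{(X+iY)\uparrow}{\sqrt2},\qquad \sqrt r\,Z\!\uparrow+\,e^{i\theta}\sqrt t\;\frac{(X+iY)\downarrow}{\sqrt2},$$

where $X,Y,Z$ are the $p$-like Bloch functions. Give both the weight $(1+p')/2$ and their time reverses the weight $(1-p')/2$, with $|p'|\le p$. Equation (7) gives $3\eta=|\sqrt r+e^{i\theta}\sqrt{2t}|^2$, and Eq. (20) is the triangle inequality that guarantees a solution for $\theta$. The intensities are $I(\sigma^\mp)\propto(1\pm p')(1\pm\kappa P_s)$, so varying $p'$ covers the whole range of Eq. (22).

Suppose that positive helicity dominates, as in Ref. 2, and define $q=(P_{circ}-p)/(1-pP_{circ})$. Equation (22) confines $-\kappa P_s$ to an interval whose lower end is $q$ and whose upper end is positive. If $q\le0$, then $P_s=0$ is compatible with the light. If $q>0$, some $P_s\in[0,1]$ is compatible exactly when the smallest allowed $\kappa$ is at most $-q$. *Thus the values of $P_{circ}$, $r$, $\eta$, and $p$ force $P_s<0$ if and only if*

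$$P_{circ}>p\qquad\text{and}\qquad\big(\sqrt r+\sqrt{3\eta}\,\big)^2<(1+q)(1-r). \tag{23}$$

When this holds, $P_s\le-q$. For magnetization along $+z$, the spins in the well are then parallel to the majority spins of the contact. The conclusion of Ref. 1 therefore holds for every hole state satisfying Eq. (23), and upper bounds on $r$, $\eta$, and $p$ suffice to check it. We have not reanalyzed the data of Ref. 2.

For collection through the back of the wafer, Eq. (3) gives $P_{circ}(-\mathbf e)=-P_{circ}(\mathbf e)$ for every emitter. Back emission thus adds no information about $C$, and oblique or edge emission is needed to measure $r$. All of our relations refer to the dipole itself, so refraction, birefringence, and magnetic dichroism in the optical path must first be divided out. One correction is unnecessary for Eqs. (16)–(19). A fixed real invertible distortion of $\mathbf d$, such as an anisotropic local-field factor, transforms $W$ by a real congruence. This preserves its form, positivity, and rank, and leaves the inferred polarizations unchanged.

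In summary, positivity and time reversal determine exactly what the polarization of luminescence says about spin when the hole states are unknown. In the semiconductor, the compatible spins are given by two inequalities containing one material number. For the ferromagnet, the compatible current polarizations are bounded by the roots of a cubic containing only optical data. In the Faraday geometry, the heavy hole rule becomes a sharp interval that includes band mixing and hole polarization, with an exact criterion for its sign.

---

[1] B. T. Jonker, A. T. Hanbicki, D. T. Pierce, and M. D. Stiles, "Spin Nomenclature for Semiconductors and Magnetic Metals," arXiv (April 2003).

[2] A. T. Hanbicki, B. T. Jonker, G. Itskos, G. Kioseoglou, and A. Petrou, Appl. Phys. Lett. **80**, 1240 (2002).

[3] M. I. Dyakonov and V. I. Perel, in *Optical Orientation*, edited by F. Meier and B. P. Zakharchenya (North-Holland, Amsterdam, 1984).

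[4] C. E. Pryor and M. E. Flatté, Phys. Rev. Lett. **91**, 257901 (2003); arXiv:cond-mat/0305304.

[5] S. Pfalz *et al.*, Phys. Rev. B **71**, 165305 (2005).

[6] T. Amand and D. Paget, "Effect of a uniaxial strain on optical spin orientation in cubic semiconductors," arXiv:2502.20005.

[7] A. V. Koudinov *et al.*, Phys. Rev. B **70**, 241305 (2004); T. Belhadj *et al.*, arXiv:1006.0347; M. Jeannin *et al.*, arXiv:1612.01563.

[8] M. R. Dennis, J. Opt. A **6**, S26 (2004); arXiv:physics/0309019, in particular Eq. (4.4).

[9] See, for example, M. G. Silveirinha, "Spontaneous Rotational Symmetry Breaking in a Kramers Two-Level System," arXiv:1910.07005.

[10] R. Bhatia, *Positive Definite Matrices* (Princeton University Press, 2007), Sec. 1.3.

[11] R. Winkler, Phys. Rev. B **70**, 125301 (2004).

[12] A. Peres, Phys. Rev. Lett. **77**, 1413 (1996).

[13] M. H. L. Pryce, Phys. Rev. Lett. **3**, 375 (1959); L. F. Chibotaru and L. Ungur, Phys. Rev. Lett. **109**, 246403 (2012).
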